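\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\n}{\mathsf n}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pol}{\mathrm{Pol}_N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Laplacian growth in a channel\\ and Hurwitz numbers of all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zabrodin identified the dispersionless tau-function of Laplacian growth on a cylinder with the generating function for double Hurwitz numbers of genus zero. We extend this correspondence to all genera. To every smooth contour on the cylinder we attach functionals $F_g$, given by closed formulas in terms of the conformal map. We prove that $\sum_g\hbar^{2g-2}F_g$ is the complete asymptotic expansion of the logarithm of the associated Toda tau-function, and that the Taylor series of $F_g$ in the harmonic moments $t_k$ generates the double Hurwitz numbers of genus $g$. We also find the exact domain of absolute convergence of this series. In every genus it is bounded by the time at which the growth process with moments $|t_k|$ breaks down.
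\end{abstract}

\tableofcontents

\section{Introduction}

Laplacian growth (LG) is the motion of an interface driven by the gradient of a harmonic function. In two dimensions and without surface tension it conserves infinitely many harmonic moments \cite{Richardson}, which serve as the times of the dispersionless 2D Toda hierarchy \cite{MWZ}. For a channel with periodic boundary conditions, Zabrodin \cite{Z} constructed the dispersionless tau-function $F_0$ of this process and showed that its Taylor coefficients are the double Hurwitz numbers of genus zero.

That result is an identity of Taylor series at the flat interface, and it concerns only coverings of the sphere by the sphere. Our first aim is to express the generating function in every genus through the conformal map, and to show that these expressions give the expansion of the full tau-function for an arbitrary smooth interface. Our second aim is to determine where the Hurwitz series converge. We now describe the results.

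\paragraph{Contours on the cylinder.}
We take the radius of the cylinder as the unit of length and write $Z=X+iY\in\CC/2\pi i\ZZ$, $z=e^Z$. A \emph{contour} is a $C^\infty$ simple closed curve $\Gamma$ going once around the cylinder. It is \emph{flat} if $X$ is constant on it. The region to the right of $\Gamma$ is the image of the half-cylinder $W=x+i\theta$, $x>0$, under a conformal map
\[
Z(W)=W+u_0+\sum_{k\ge1}u_ke^{-kW},\qquad u_0\in\mathbb R .
\]
We put $w=e^W$, and a prime denotes $d/dW$. The moments of $\Gamma$ are
\begin{equation}\label{moments}
t_0=\frac1\pi\oint_\Gamma X\,dY=2u_0-\sum_{k\ge1}k|u_k|^2,\qquad
t_k=\frac1{\pi ik}\oint_\Gamma e^{-kZ}X\,dZ .
\end{equation}
The LG equation is
\begin{equation}\label{LG}
2\re\bigl(\dot Z\,\overline{Z'}\bigr)=1\qquad\text{at }x=0 .
\end{equation}
It conserves $t_1,t_2,\dots$, and $t_0$ is its time. If $\Gamma$ lies in $X>0$, let $\sigma$ be the measure $d^2Z/\pi$ on the region between $X=0$ and $\Gamma$. The function of \cite{Z} is
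\begin{equation}\label{F0}
F_0=-\iint\log\bigl|e^{-Z_1}-e^{-Z_2}\bigr|\,d\sigma(Z_1)\,d\sigma(Z_2).
\end{equation}
The difference $F_0-t_0^3/6$ is invariant under translations in $X$, which defines $F_0$ for all contours.

\paragraph{The functionals of higher genus.}
In genus one we put
\begin{equation}\label{F1}
F_1=\frac1{24\pi}\iint_{x>0}\Bigl|\frac{Z''}{Z'}\Bigr|^2dx\,d\theta-\frac{u_0}{12}.
\end{equation}
For $g\ge2$ we use operators on antiperiodic functions of $\theta$. The functions $e_n=e^{in\theta}$, $n\in\ZZ+\frac12$, are orthonormal for $(h_1,h_2)=\frac1{2\pi}\int h_1\bar h_2\,d\theta$. Let $P_-$ and $P_+$ be the projections onto $n<0$ and $n>0$, and let $\n=-i\p_\theta$. Let $\R=2|Z'(i\theta)|^2x^2+\cdots$ be the power series in $x$ determined by
\begin{equation}\label{R}
(\p_x^2+\p_\theta^2)\R=4|Z'(x+i\theta)|^2,\qquad \R=\p_x\R=0\ \text{ at }x=0 .
\end{equation}
Define
\begin{equation}\label{T}
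T=\sqrt{\frac2{\pi\hbar}}\int_{-\infty}^{\infty}e^{x\n}\,|Z'(x+i\theta)|\,e^{-\R/\hbar}\,e^{x\n}\,dx
=1+\hbar T_1+\hbar^2T_2+\cdots .
\end{equation}
Here one substitutes $x=\sqrt\hbar\,y$, expands in $\sqrt\hbar$, and evaluates the Gaussian integrals. Each $T_j$ is a symmetric differential operator of order at most $2j$. Put
\begin{equation}\label{K}
\K=(P_-TP_-)^{-1}P_-TP_+=\sum_{j\ge0}\bigl(P_-(1-T)\bigr)^jP_-TP_+ .
\end{equation}
On $\Gamma$ let $\hat X=X-t_0/2$, and set
\[
\hat\Omega=\hat X^2+2i\int\hat X\,dY,\qquad
\D=2\hat X+\hbar\,(Z')^{-1/2}\,\n\,(Z')^{-1/2}.
\]
The function $\hat\Omega$ is periodic, and the constant of integration plays no role. We define
\begin{equation}\label{Fg}
F_g=\frac1{g-1}\,\re\,[\hbar^{2g-1}]\Tr\Bigl(\K\bigl(\tfrac14\D^2-\hat\Omega\bigr)\Bigr),\qquad g\ge2,
\end{equation}
where $[\hbar^j]$ extracts a coefficient. This is a finite sum of convergent traces involving only $T_1,\dots,T_{2g-1}$.

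\paragraph{The tau-function.}
Let $\Gamma$ lie in $X>0$ and let $\mathsf D$ be the interior of the curve $\gamma=e^\Gamma$ in the $z$-plane. The series $V(z)=\sum_{k\ge1}t_kz^k$ continues holomorphically to $\mathsf D$ and is smooth up to $\gamma$. Extend it to a smooth function on $\CC$ in any way. For $\hbar=t_0/N$ put
\begin{equation}\label{tau}
\tau_N=\frac1{N!}\int_{\mathsf E^N}\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^Nd\m(z_j),\qquad
d\m=\frac{e^{-(2X^2-2\re V)/\hbar}}{\sqrt{2\pi^3\hbar}}\,\frac{d^2z}{|z|},
\end{equation}
where $\mathsf E$ is any sufficiently thin compact neighbourhood of $\overline{\mathsf D}$. This is the normal matrix integral for the 2D Toda tau-function considered in \cite[Section 2.4]{Z}, with a convenient normalization.

\begin{theorem}\label{th1}
For every smooth contour in $X>0$ and every $L\ge0$,
\[
\log\tau_N=\sum_{g=0}^{L}\hbar^{2g-2}F_g(\Gamma)+O(\hbar^{2L}),\qquad N\to\infty,
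\]
with $F_g$ given by \eqref{F0}, \eqref{F1} and \eqref{Fg}.
\end{theorem}

\paragraph{The connection with Hurwitz numbers.}
For partitions $\mu,\bar\mu$ of $d$, the double Hurwitz number $H_{d,l}(\mu,\bar\mu)$ is $1/d!$ times the number of transitive factorizations of the identity in $S_d$ into a permutation of type $\mu$, $l$ transpositions, and a permutation of type $\bar\mu$. The corresponding coverings have genus $g$ when $l=\ell(\mu)+\ell(\bar\mu)+2g-2$. With this value of $l$, put
\begin{equation}\label{FH}
F_g^H=\sum_{d\ge1}e^{dt_0}\sum_{|\mu|=|\bar\mu|=d}\frac{H_{d,l}(\mu,\bar\mu)}{l!}\prod_i\mu_it_{\mu_i}\prod_i\bar\mu_i\bar t_{\bar\mu_i}.
\end{equation}
Fix complex numbers $t_1,t_2,\dots$, not all zero, such that $V$ has a positive radius of convergence. (Otherwise \eqref{FH} is not absolutely convergent for any $t_0$.) In Section \ref{conv} we construct the solution $\Gamma(t_0)$ of \eqref{LG} that has these moments and becomes flat as $t_0\to-\infty$. Let $t_c$ be the supremum of the times to which the solution with moments $|t_1|,|t_2|,\dots$ can be continued as a smooth family of contours.

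\begin{theorem}\label{th2}
The time $t_c$ is finite, and the following statements hold.
\begin{itemize}
\item[(a)] For $t_0<t_c$ all the series $F_g^H$ converge absolutely. The contour $\Gamma(t_0)$ exists and is an analytic graph over the $Y$-circle, and on it
\[
F_0=\frac{t_0^3}6+F_0^H,\qquad F_1=-\frac{t_0}{24}+F_1^H,\qquad F_g=F_g^H\quad(g\ge2).
\]
\item[(b)] For $t_0>t_c$ none of the series $F_g^H$ converges absolutely.
\item[(c)] Suppose that $V$ is entire, for example a polynomial. Then the solution with moments $|t_k|$ forms a cusp at time $t_c$. At $t_0=t_c$ the series $F_g^H$ converges absolutely if and only if $g=0$.
\end{itemize}
\end{theorem}

The case $g=0$ of (a), as an identity of formal series, is the theorem of \cite{Z}.

\paragraph{Earlier work.}
The Toda property of double Hurwitz numbers is due to Okounkov \cite{Ok}. The genus zero series was studied further in \cite{Takasaki,NZ}. Its formal all-genus representation by a normal matrix integral goes back to Alexandrov \cite{Al}; the underlying Schur function expansion is that of \cite{OS}. When finitely many $t_k$ are nonzero, the correlators of all genera obey topological recursion \cite{BCCG,BDKS}, and \cite{BCCG} proves their convergence in an unspecified neighbourhood of the origin.

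On the analytic side, the constant term in the free energy of a planar Coulomb gas was predicted by Wiegmann and Zabrodin \cite{WZ}. Byun, Hedenmalm, Wennman and Yoo \cite{BHWY} recently proved this prediction for real-analytic potentials and connected droplets with analytic boundary. They compute the expansion through the constant term, which contains the Liouville action as \eqref{F1} does, and prove that it continues in powers of $1/N$. For analytic contours we therefore do not claim as new the existence of an expansion or the form of $F_1$. To our knowledge the new results are the closed formula for all higher coefficients, the vanishing of the odd ones, their identification with Hurwitz series, the extension to $C^\infty$ contours, and Theorem \ref{th2}. We do not use \cite{BHWY}. From Hedenmalm and Wennman \cite{HW} we borrow the idea of turning approximate orthogonal functions into polynomials by a $\bar\p$-estimate.

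\section{Contour dynamics and operators on the circle}

\subsection{Potentials and their variations}

This subsection collects standard facts; compare \cite{Z}. Let $\Gamma$ lie in $X>0$ and let $\mathsf S=\overline{\mathsf D}\cap\{|z|\ge1\}$ be the support of $\sigma$ in the $z$-plane. The potential
\[
\varphi(z)=\int\log|1-z/\zeta|^2\,d\sigma(\zeta)
\]
is subharmonic, of class $C^{1,1}$, and smooth up to $\gamma$ from either side. It has the form
\[
\varphi=2\max(X,0)^2-2\re V\ \text{ in }\mathsf D,\qquad \varphi=2\re G\ \text{ outside }\mathsf D .
\]
Here $V$ is holomorphic in $\mathsf D$ with $V(0)=0$, and $G-t_0Z$ is holomorphic outside $\mathsf D$, including infinity. Put $\Omega=V+G$. Continuity of $\varphi$ and its gradient gives
\begin{equation}\label{Omega}
\re\Omega=X^2,\qquad \p_Z\Omega=Z+\bar Z\qquad\text{on }\Gamma .
\end{equation}
By Cauchy's theorem the Taylor coefficients of $V$ are the moments \eqref{moments}. Also $\Omega=X^2+2i\int X\,dY$ on $\Gamma$. A translation of $\Gamma$ by $c$ replaces $V(z)$ by $V(e^{-c}z)$ and $t_0$ by $t_0+2c$. In this way $V$, $G$ and \eqref{Omega} extend to all contours.

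Extend $V$, $G$, $W$ and $\log Z'$ smoothly across $\gamma$. Then $(x,\theta)$ are coordinates in a collar $|x|\le\varepsilon$. The $\bar\p$-derivatives of the extensions vanish to infinite order on $\gamma$, which we write as $O(x^\infty)$. By \eqref{Omega}, the function $2X^2-2\re\Omega$ has the Taylor series \eqref{R}, and we denote it also by $\R$.

For a smooth family $\Gamma_s$, the functions $Z(W)$, $V$, $G$ depend smoothly on $s$. We write $\dot Z$ for the $s$-derivative at fixed $W$, and $\dot V,\dot G,\dot\Omega$ for $s$-derivatives at fixed $Z$. Differentiating the second relation \eqref{Omega} in $s$ and in $\theta$ gives
\begin{equation}\label{dotOmega}
(\dot\Omega)'=2\re\bigl(\dot Z\,\overline{Z'}\bigr)\qquad\text{at }x=0 .
\end{equation}
If $\dot V=0$, the left side extends holomorphically to $x>0$ and tends to $\dot t_0$ at infinity. Being real at $x=0$, it is constant. Thus a family with constant $t_1,t_2,\dots$ and $\dot t_0=1$ solves \eqref{LG}. The converse is Richardson's theorem. Along such a family \cite[eq.~(1.6)]{Z}
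\begin{equation}\label{F0tt}
\p_{t_0}^2F_0=2u_0 .
\end{equation}
If instead $t_0$ is fixed, we use that $F_0=-\frac12\int(\varphi-2t_0X)\,d\sigma$ is a symmetric quadratic form in $\sigma$. This gives
\begin{equation}\label{dotF0}
\dot F_0=-\int\dot\varphi\,d\sigma=2\re\int\dot V\,d\sigma .
\end{equation}

\subsection{Variations of the operator $T$}\label{varT}

Call an operator \emph{smoothing} if its matrix entries in the basis $e_n$ decay faster than any power of the indices. If $C$ is a differential operator with smooth coefficients, then $P_\mp CP_\pm$ are smoothing. Products of a smoothing operator with differential operators and with $P_\pm$ are again smoothing, and their traces are cyclic. In particular, the coefficients of $\K$ are smoothing, and $\Tr(\K C)$ depends only on $P_+CP_-$.

Let $\W_r$ be the Banach algebra of series $\sum f_kw^k$ with $\sum(1+|k|)^r|f_k|<\infty$. Each coefficient of $\Tr(\K C)$ is a continuous polynomial in $(Z')^{\pm1/2}$, their conjugates, and the coefficients of $C$, regarded as elements of $\W_r$ with $r$ large. Hence each $F_g$, $g\ge1$, is a real-analytic function of $Z-W\in\W_r$ for large $r$.

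Consider a family with fixed $t_0$. Since $T$ is translation invariant, we may take $t_0=0$, so that $\Omega=\hat\Omega$. Extend a smooth antiperiodic function $h$ to the collar with $\bar\p h=O(x^\infty)$. Its Taylor series is then $e^{x\n}h$. Put $\psi_h=e^{\Omega/\hbar}(Z')^{-1/2}h$. Definition \eqref{T} says that $(Th_1,h_2)$ is the Laplace expansion of
\begin{equation}\label{form}
(2\pi^3\hbar)^{-1/2}\iint_{\rm collar}\psi_{h_1}\overline{\psi_{h_2}}\,e^{-2X^2/\hbar}\,d^2Z .
\end{equation}
Factors $O(x^\infty)$ and boundary terms do not contribute to this expansion, and it may be differentiated in $s$ and $\hbar$. Put
\begin{equation}\label{AB}
A=\hbar^{-1}\dot\Omega+\xi\n+\tfrac12\xi',\quad \xi=-\dot Z/Z',\qquad
B=\hbar^{-1}\bigl(\tfrac14\D^2-\hat\Omega\bigr).
\end{equation}
By \eqref{dotOmega}, $A$ is translation invariant up to an additive constant, and this constant drops out of $\Tr(\K A)$. Modulo $O(x^\infty)$ we have $\hbar\p_Z\psi_h=\psi_{\D h}$ and, at fixed $Z$,
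\[
\p_s\psi_h=\psi_{(\p_s+A)h},\qquad
\bigl(\hbar\p_\hbar+\tfrac\hbar4\p_Z^2\bigr)\psi_h=\psi_{(\hbar\p_\hbar+B)h}.
\]
The two operators on the left commute. Therefore
\begin{equation}\label{zc}
\p_sB-\hbar\p_\hbar A+[A,B]=0 .
\end{equation}
We also have
\begin{equation}\label{dT}
\p_sT=TA+A^*T,\qquad \hbar\p_\hbar T=TB+B^*T .
\end{equation}
The first formula follows by differentiating \eqref{form}. For the second, $\hbar\p_\hbar$ multiplies the integrand of \eqref{form} by
\[
\frac{\R}{\hbar}-\frac12=\frac1\hbar\Bigl(\frac{4X^2-\hbar}2-\Omega-\bar\Omega\Bigr).
\]
Two integrations by parts show that inserting the factor $4X^2-\hbar$ is the same as applying $\D^2$ to $h_1$, or to $h_2$. This proves \eqref{dT}.

\subsection{Variations of the functionals $F_g$}

\begin{proposition}\label{prop1}
For a smooth family with fixed $t_0$ and every $g\ge1$,
\[
\dot F_g=2\re\,[\hbar^{2g-2}]\Tr(\K A).
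\]
\end{proposition}

\begin{proof}
First let $g\ge2$. Write $C^\dagger=T^{-1}C^*T$. The operator $\Pi=P_-+\K=(P_-TP_-)^{-1}P_-T$ satisfies $\Pi^2=\Pi=\Pi^\dagger$. Differentiating $P_-T(1-\Pi)=0$ gives $\delta\K=\Pi T^{-1}\delta T(1-\Pi)$ for any variation $\delta$. Put
\[
\omega(C_1,C_2)=\Tr\bigl(\Pi C_1(1-\Pi)C_2\bigr).
\]
From \eqref{zc} and \eqref{dT} we obtain
\[
\p_s\Tr(\K B)-\hbar\p_\hbar\Tr(\K A)=\omega(A+A^\dagger,B)-\omega(B+B^\dagger,A)-\Tr(\K[A,B]).
\]
The terms $\omega(A^\dagger,B)$ and $\omega(B^\dagger,A)$ are complex conjugate, so their difference is imaginary. Substituting $\Pi=P_-+\K$ and $1-\Pi=P_+-\K$, we find
\[
\omega(A,B)=\Tr(P_-AP_+B)+\Tr\bigl(\K(AP_+B-BP_-A)\bigr)-\Tr(\K A\K B).
\]
After antisymmetrization in $A$ and $B$, the second term becomes $\Tr(\K[A,B])$ and the third cancels. Thus
\[
\re\bigl(\p_s\Tr(\K B)-\hbar\p_\hbar\Tr(\K A)\bigr)=\re\Tr\bigl(P_-AP_+B-P_-BP_+A\bigr).
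\]
The right side is the real part of the usual loop group cocycle \cite{PS}. By \eqref{AB} it contains no power of $\hbar$ above the first. Take the coefficient of $\hbar^{2g-2}$ and note that $\re\,[\hbar^{2g-2}]\Tr(\K B)=(g-1)F_g$ by \eqref{Fg}. This proves the claim for $g\ge2$.

Now let $g=1$. On the circle put $\alpha=Z''/Z'$ and $\kappa=|Z'|^{-2}$, and let $\langle\cdot\rangle$ denote the mean over $\theta$. Equation \eqref{R} gives
\[
\kappa\R=2x^2+\tfrac43x^3\re\alpha+\tfrac23x^4\re(\alpha'+\alpha^2)+\cdots .
\]
Modulo $\hbar^2$, the moments of orders $0,1,2$ of the weight $\sqrt{2/\pi\hbar}\,|Z'|e^{-\R/\hbar}dx$ are $1+\frac{\hbar\kappa}{24}(|\alpha|^2-2\re\alpha^2)$, $0$ and $\frac{\hbar\kappa}4$. Hence
\[
T_1=\tfrac12\n\kappa\n+\tfrac18\kappa''+\tfrac{\kappa}{24}\bigl(|\alpha|^2-2\re\alpha^2\bigr),\qquad
\kappa'':=-\p_\theta^2\kappa=2\kappa\bigl(\re\alpha^2-|\alpha|^2-\re\alpha'\bigr).
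\]
There are $k$ pairs of half-integers $n<0<m$ with $m-n=k$, and the sum of $nm$ over them is $-k^3/6-k/12$. So, with subscripts denoting Fourier coefficients,
\[
\Tr(P_-T_1P_+\dot\Omega)=\sum_{k\ge1}k\,\dot\Omega_k\,\Theta_{-k},\qquad
\Theta=-\frac\kappa{24}\bigl(1+|\alpha|^2+2\re\alpha'\bigr).
\]
Put $\eta=\dot Z/Z'$ and $\nu=2\re\eta$. By \eqref{dotOmega}, $(\dot\Omega)'=\nu/\kappa$, which is real and has mean zero. Therefore
\[
2\re\,[\hbar^0]\Tr(\K A)=-\tfrac1{24}\bigl\langle\nu\,(1+|\alpha|^2+2\re\alpha')\bigr\rangle .
\]
On the other hand, $24F_1=I-2u_0$ with $I=-\langle\bar\alpha\log Z'\rangle$. We have $2\dot u_0=\langle\nu\rangle$, $\p_s\log Z'=\eta'+\alpha\eta$ and $\langle\eta\alpha'\rangle=0$. It follows that
\[
\dot I=-2\re\langle\bar\alpha(\eta'+\alpha\eta)\rangle=-\bigl\langle\nu\,(|\alpha|^2+2\re\alpha')\bigr\rangle ,
\]
and the two expressions agree.
\end{proof}

\section{The tau-function of a smooth contour}

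In this section $\Gamma$ lies in $X>0$. All estimates are uniform on compact smooth families of contours. We write $O(\hbar^\infty)$ for a quantity that is $O(\hbar^L)$ for every $L$, and $\EE$ for the expectation with respect to the normalized integrand of \eqref{tau}.

\subsection{A priori bounds}

Put $Q=2X^2-2\re V$. The difference $Q-\varphi$ is zero on $\mathsf S$, equals $2X^2$ for $|z|<1$, and equals $\R$ on the outer half of the collar. We choose $\mathsf E$ so thin that $Q-\varphi\ge c\,\mathrm{dist}(z,\mathsf S)^2$ on $\mathsf E$. Let $\Pol$ be the space of polynomials of degree less than $N$. Let $\|\cdot\|$ be the norm of $L^2(\mathsf E,\m)$, and let $\Pi_N$ be the orthogonal projection onto $\Pol$.

For $p\in\Pol$ and all $z\in\CC$,
\begin{equation}\label{apriori}
|p(z)|+\hbar\,|\p_zp(z)|\le C\hbar^{-1}\|p\|\,e^{\varphi(z)/2\hbar}.
\end{equation}
On $\mathsf S$ the bound for $p$ is the mean value inequality on discs of radius $\hbar$. In both components of $\CC\setminus\mathsf S$ the function $\log|p|^2-\varphi/\hbar$ is subharmonic and bounded above, so the maximum principle extends the bound to $\CC$. Cauchy's inequality on discs of radius $\hbar$ gives the bound for $\p_zp$.

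The one-point density is $\sum_{n<N}|p_n|^2d\m$, where the $p_n$ are the orthonormal polynomials. Hence
\begin{equation}\label{density}
\EE\sum_j|f(z_j)|\le C\hbar^{-4}\int_{\mathsf E}|f|\,e^{-(Q-\varphi)/\hbar}\,\frac{d^2z}{|z|}.
\end{equation}
Shrinking $\mathsf E$ thus amounts to conditioning on an event of probability $1-O(\hbar^\infty)$. Moreover, \eqref{density} is $O(\hbar^\infty)$ for a smooth $f$ that vanishes on $\overline{\mathsf D}$. Interpolating linearly between two extensions of $V$, we conclude that $\log\tau_N$ depends on the extension and on $\mathsf E$ only by $O(\hbar^\infty)$. We may therefore take $\mathsf E=\overline{\mathsf D}\cup\{|x|\le\varepsilon\}$. We take $\varepsilon$ so small that the collar lies in $|z|>1$ and $\R$ is strictly convex in $x$ there.

\subsection{Polynomials of degree close to $N$}

Put $J=\lfloor\hbar^{-1/8}\rfloor$. For $n\in\ZZ+\frac12$ define, in the collar and outside $\mathsf D$,
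\[
\Psi_n=e^{G/\hbar}(zZ')^{-1/2}e^{nW}.
\]
This function is single-valued, holomorphic outside $\mathsf D$, and of exact order $z^{N+n-1/2}$ at infinity. Let $\chi(x)$ be a smooth cut-off equal to $1$ for $x\ge-\varepsilon/2$ and to $0$ for $x\le-\varepsilon$. We extend $\chi\Psi_n$ by zero to the rest of $\mathsf D$.

\begin{lemma}\label{lem1}
For $|n|<J$ there are polynomials $b_n$ such that $\|b_n-\chi\Psi_n\|=O(\hbar^\infty)$ uniformly in $n$, and $b_n-\Psi_n=O(z^{N-3J})$ as $z\to\infty$.
\end{lemma}

\begin{proof}
We use H\"ormander's estimate \cite{Hor} in the following form. Let $\Phi$ be a subharmonic $C^{1,1}$ function on $\CC$, and let $v$ be bounded and supported in a compact set on which $\p\bar\p\Phi\ge c_0>0$. Then $\bar\p r=v$ has a solution with $\int|r|^2e^{-\Phi}\le c_0^{-1}\int|v|^2e^{-\Phi}$.

Take $v=\bar\p(\chi\Psi_n)$. It is supported in $-\varepsilon\le x\le0$, and for every $l$
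\[
|v|^2e^{-\varphi/\hbar}\le C_l\hbar^{-2}|x|^le^{2J|x|-\R/\hbar}.
\]
So the left side is $O(\hbar^\infty)$. Let $\vartheta(y)$ be a smooth convex function equal to $0$ for $y\le-2$ and to $y+1$ for $y\ge0$. Put
\[
\Phi=\varphi/\hbar-c\,\vartheta(x/\sqrt\hbar),
\]
where the second term is extended by zero inside the collar's inner boundary. For a small constant $c>0$ we have $\p\bar\p\Phi\ge c'/\hbar$ on $-\varepsilon\le x\le0$. Elsewhere the second term is harmonic. Also $\Phi\le\varphi/\hbar$ everywhere and $\Phi\ge\varphi/\hbar-c$ on $\mathsf D$. Hence there is a solution with $\int|r|^2e^{-\Phi}=O(\hbar^\infty)$. Since $e^{-Q/\hbar}/|z|\le Ce^{-\Phi}$ on $\mathsf E$, we get $\|r\|=O(\hbar^\infty)$.

Near infinity $r$ is holomorphic, and $\Phi-(2N-c\hbar^{-1/2})\log|z|$ is bounded. This forces $r=O(z^{N-3J})$ for small $\hbar$. The entire function $b_n=\chi\Psi_n-r$ is the required polynomial.
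\end{proof}

A superscript $[L]$ will denote the truncation of a series after the term $\hbar^L$.

\begin{lemma}\label{lem2}
For every $L$, uniformly in $0<m<J$,
\[
\Bigl\|\Pi_Nb_m-\sum_{-J<n<0}\K^{[L]}_{nm}\,b_n\Bigr\|=O(\hbar^{3L/4-1}).
\]
\end{lemma}

\begin{proof}
Let $p\in\Pol$ with $\|p\|=1$, and put $u(x,\theta)=p\,e^{-G/\hbar}(zZ')^{1/2}$. Outside $\mathsf D$ this function is holomorphic and $O(z^{-1/2})$, so $u(0)=u(0,\cdot)$ lies in the range of $P_-$. By \eqref{apriori}, in the collar and for every $l$,
\begin{equation}\label{ubound}
|u|\le C\hbar^{-1}e^{\R/2\hbar},\qquad |\p_xu-\n u|\le C_l\hbar^{-2}|x|^le^{\R/2\hbar}.
\end{equation}
For $|n|<J$ we have
\[
\int_{\mathsf E}\chi\Psi_n\,\bar p\,d\m=\int_{-\varepsilon}^{\varepsilon}\bigl(\rho(x),u(x)\bigr)\,dx,\qquad
\rho=\sqrt{\frac2{\pi\hbar}}\,\chi\,\mathsf j\,e^{nW-\R/\hbar},
\]
where the Jacobian factor is $\mathsf j=|Z'|+O(x^\infty)$. All $\theta$-derivatives of $\R$ are $O(x^2)$, so
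\[
|\n^k\rho|\le C_k\hbar^{-1/2}(J+x^2/\hbar)^ke^{J|x|-\R/\hbar}.
\]
Fix $x$ and let $y$ run from $0$ to $x$. Then $\R(y,\theta)\le\R(x,\theta)$. Integration by parts in $\theta$ gives
\[
\p_y\bigl(\n^k\rho(x),u(y)\bigr)=\bigl(\n^{k+1}\rho(x),u(y)\bigr)+\bigl(\n^k\rho(x),(\p_y-\n)u(y)\bigr).
\]
By \eqref{ubound}, the last term contributes $O(\hbar^\infty)$ after integration in $x$. Iterating this identity $2L+2$ times yields
\[
\int\bigl(\rho(x),u(x)\bigr)dx=\sum_{k\le2L+1}\frac1{k!}\Bigl(\n^k\!\int x^k\rho\,dx,\;u(0)\Bigr)+O\bigl(\hbar^{-1}(J\sqrt\hbar)^{2L+2}\bigr).
\]
Now apply Laplace's method to the integrals on the right. Each power of $\sqrt\hbar$ is accompanied by at most one power of $n$, and the resulting series is $Te_n$ by \eqref{T}. Since $J\sqrt\hbar\le\hbar^{3/8}$, Lemma \ref{lem1} gives
\begin{equation}\label{pairing}
\int_{\mathsf E}b_n\,\bar p\,d\m=\bigl(T^{[L]}e_n,u(0)\bigr)+O(\hbar^{3L/4-1}).
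\end{equation}

Put $h=e_m-\sum_{-J<n<0}\K^{[L]}_{nm}e_n$. By \eqref{K} we have $P_-T(e_m-\K e_m)=0$. The coefficients of $\K$ are smoothing, so $P_-T^{[L]}h=O(\hbar^{L+1})$ in $L^2$ and $\sum_n|\K^{[L]}_{nm}|=O(1)$, uniformly in $m$. By \eqref{pairing}, the scalar product of $b_m-\sum_n\K^{[L]}_{nm}b_n$ with $p$ is therefore $O(\hbar^{3L/4-1})$. Since $p$ is arbitrary and $b_n\in\Pol$ for $n<0$, the lemma follows.
\end{proof}

\subsection{Mean values of holomorphic functions}

\begin{proposition}\label{prop2}
Let $f$ be smooth on $\CC$ and holomorphic in $\mathsf D$. Then, as an asymptotic series,
\begin{equation}\label{mean}
\EE\sum_jf(z_j)\sim\frac1\hbar\int f\,d\sigma+\Tr(\K f).
\end{equation}
In the trace, $f$ acts as multiplication by its values $\sum_kf_ke^{ik\theta}$ on $\gamma$.
\end{proposition}

\begin{proof}
We first reduce to polynomials. Let $\mathcal P_k$ be the Faber polynomial, that is, the Cauchy integral of $w^k$ over the curve $|w|=1+1/(k+1)$. Its $l$-th derivative is $O((k+1)^{l+1})$ on $\overline{\mathsf D}$. By the maximum principle, $|\mathcal P_k|\le C(k+1)|w|^k$ outside $\mathsf D$. Cauchy's formula gives $f=\sum_{k\ge0}f_k\mathcal P_k$ in $\mathsf D$.

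Put $f^J=\sum_{k\le J}f_k\mathcal P_k$. All derivatives of $f-f^J$ are $O(\hbar^\infty)$ on $\overline{\mathsf D}$. Outside, $|f^J|\le Ce^{Jx}$, so its $l$-th derivative is $O(J^le^{CJx})$. Taylor's formula at $\gamma$ then gives
\[
|f-f^J|\le O(\hbar^\infty)+C_l(Jx)^le^{CJx}\qquad(0\le x\le\varepsilon)
\]
for every $l$. By \eqref{density}, replacing $f$ by $f^J$ changes the left side of \eqref{mean} by $O(\hbar^\infty)$. The same holds for each term on the right. So we may assume that $f$ is a polynomial of degree at most $J$, with derivatives on $\overline{\mathsf D}$ bounded uniformly in $\hbar$.

For $m>0$ define $b_m^*(p)=\frac1{2\pi i}\oint_\gamma(p/\Psi_m)\,dW$. This functional vanishes on functions that are holomorphic outside $\mathsf D$ and $O(z^{N-1})$ at infinity. By Lemma \ref{lem1},
\[
b_m^*(b_n)=\delta_{mn},\qquad b_m^*(fb_n)=f_{m-n}\qquad(|n|<J).
\]
Thus $\Pi^0p=p-\sum_{0<m<J}b_m^*(p)\,b_m$ projects the polynomials of degree less than $N+J$ onto $\Pol$. Taking traces over $\Pol$, we get
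\begin{equation}\label{split}
\EE\sum_jf(z_j)=\operatorname{tr}(\Pi_Nf)=\operatorname{tr}(\Pi^0f)+\sum_{0<m<J}b_m^*(f\,\Pi_Nb_m).
\end{equation}
By \eqref{apriori}, the functional $p\mapsto b_m^*(fp)$ has norm $O(\hbar^{-1})$ on $\Pol$. By Lemma \ref{lem2}, the last sum in \eqref{split} equals
\[
\sum_{-J<n<0<m<J}\K^{[L]}_{nm}f_{m-n}+O(J\hbar^{3L/4-2})=\Tr(\K^{[L]}f)+O(J\hbar^{3L/4-2}).
\]
Since $L$ is arbitrary, this gives the second term of \eqref{mean}.

The remaining trace can be computed exactly. In the basis of monomials,
\[
\operatorname{tr}(\Pi^0f)=Nf(0)-\sum_{j<N}\sum_{m>0}b_m^*(fz^j)\,[z^j]\Psi_m .
\]
Only terms with $j\ge N-J$ and $m<J$ are nonzero, and for these $[z^j]b_m=[z^j]\Psi_m$. Write $\Psi_m=z^{N-1/2}\Lambda\,W_Z^{1/2}e^{mW}$, where $\Lambda=z^{-N}e^{G/\hbar}$ and $W_Z=1/Z'$. Represent both factors by contour integrals and sum the two geometric series. The double sum becomes
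\[
\oint\frac{dZ_2}{2\pi i}\oint\frac{dZ_1}{2\pi i}\;f(z_2)\,\frac{\Lambda(z_1)}{\Lambda(z_2)}\;
\frac{\bigl(W_Z(Z_1)W_Z(Z_2)\bigr)^{1/2}}{4\sinh\frac{W_2-W_1}2\,\sinh\frac{Z_2-Z_1}2},
\]
with both contours outside $\mathsf D$ and $|z_2|\gg|z_1|$. Move the $z_1$-contour to infinity, where the integrand decays. The only pole is at $Z_1=Z_2$, where the last fraction is $(Z_1-Z_2)^{-2}+O(1)$. So the double sum equals $-\frac1{2\pi i}\oint f\,d\log\Lambda$. Therefore
\[
\operatorname{tr}(\Pi^0f)=\frac1{2\pi i\hbar}\oint f\,dG=\frac1\hbar\int f\,d\sigma ,
\]
because $\p_zG=\int(z-\zeta)^{-1}d\sigma(\zeta)$.
\end{proof}

\subsection{The expansion of $\log\tau_N$}

The level lines of the conformal map are, up to translation, the contours
\begin{equation}\label{level}
Z_s(W)=W+c(s)+\sum_{k\ge1}u_ks^ke^{-kW},\qquad 0\le s\le1 .
\end{equation}
Using these and translations, we can join $\Gamma$ to a flat contour by a piecewise smooth path in $X>0$. Applying to each contour of the path a dilation in $X$, we can also keep $t_0$ fixed.

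Along such a path $\p_s\log\tau_N=\frac2\hbar\re\EE\sum_j\dot V(z_j)$, where $\mathsf E$ is kept fixed locally in $s$. The functions $\dot G$ and $\xi$ contain no positive Fourier modes, so $\hbar^{-1}\Tr(\K\dot V)=\Tr(\K A)$. Proposition \ref{prop2} and \eqref{dotF0} give
\begin{equation}\label{dtau}
\p_s\log\tau_N\sim\hbar^{-2}\dot F_0+2\re\Tr(\K A).
\end{equation}

For the flat contour take $V=0$ and let $\mathsf E$ be a disc. The monomials are orthogonal, and a Gaussian integral gives
\begin{equation}\label{norms}
\|z^n\|^2=e^{\hbar(n+1/2)^2/2}\bigl(1+O(\hbar^\infty)\bigr),\qquad 0\le n\le N+O(1).
\end{equation}
Hence $\log\tau_N=t_0^3/6\hbar^2-t_0/24+O(\hbar^\infty)$ in this case. For the same contour $F_0=t_0^3/6$ and $F_1=-t_0/24$. Also $\K=0$, so $F_g=0$ for $g\ge2$. Integrating \eqref{dtau} and using Proposition \ref{prop1}, we obtain
\begin{equation}\label{expansion}
\log\tau_N\sim\frac{t_0^3}{6\hbar^2}-\frac{t_0}{24}+\sum_{j\ge0}\hbar^{j-2}\F_j(\Gamma),
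\end{equation}
where
\[
\F_0=F_0-\frac{t_0^3}6,\qquad \F_1=0,\qquad \F_2=F_1+\frac{t_0}{24},\qquad \F_{2g}=F_g\quad(g\ge2).
\]
All the $\F_j$ are translation invariant, because the right side of \eqref{dtau} is unchanged when the whole path is translated. It remains to show that the odd coefficients vanish.

\section{The functionals $F_g$ as generating functions for double Hurwitz numbers}

\subsection{Taylor expansion at the flat contour}

We use Okounkov's formula \cite{Ok}, an identity of formal series:
\begin{equation}\label{okounkov}
\log\sum_\lambda e^{t_0|\lambda|+\hbar\,\mathrm{ct}(\lambda)}s_\lambda(\mathbf t/\hbar)\,s_\lambda(\bar{\mathbf t}/\hbar)=\sum_{g\ge0}\hbar^{2g-2}F_g^H .
\end{equation}
Here $\mathrm{ct}(\lambda)$ is the sum of $j-i$ over the boxes $(i,j)$ of the partition $\lambda$, and $s_\lambda(\mathbf t)$ is the Schur function with power sums $kt_k$.

\begin{lemma}\label{lem3}
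Let $\Gamma_s$ be a smooth family with fixed $t_0>0$, such that $\Gamma_0$ is flat and $t_k(s)=O(s^k)$ for each $k$. Then the Taylor series of $\F_{2g}(\Gamma_s)$ at $s=0$ is $F_g^H(t_0,\mathbf t(s),\bar{\mathbf t}(s))$. The Taylor series of $\F_j(\Gamma_s)$ for odd $j$ is zero.
\end{lemma}

\begin{proof}
Extend $V_s$ across $\gamma_s$ by a linear extension operator, so that $V_0=0$, and take a disc for $\mathsf E$. The $k$-th $s$-derivative of $\log\tau_N$ is a combination of cumulants of the sums $\hbar^{-1}\sum_j\re\p_s^lV(z_j)$, so it is $O(\hbar^{-2k})$. The Landau--Kolmogorov inequality
\[
\|r^{(k)}\|_\infty\le C\|r\|_\infty^{1/(k+1)}\|r^{(k+1)}\|_\infty^{k/(k+1)}+C\|r\|_\infty ,
\]
applied to remainders of sufficiently high order, shows that \eqref{expansion} may be differentiated in $s$ term by term.

On $\overline{\mathsf D}_0$ the derivative $\p_s^lV|_{s=0}$ is the polynomial $\sum_{k\le l}t_k^{(l)}(0)z^k$. By \eqref{density}, replacing it by this polynomial on all of $\mathsf E$ changes each Taylor coefficient of $\log\tau_N$ by $O(\hbar^\infty)$. Now insert the Cauchy identity
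\[
\prod_je^{V(z_j)/\hbar}=\sum_\lambda s_\lambda(\mathbf t/\hbar)\,s_\lambda(z_1,\dots,z_N)
\]
into \eqref{tau}. Orthogonality of the monomials gives for $\tau_N(\Gamma_s)/\tau_N(\Gamma_0)$ the series
\[
\sum_{\ell(\lambda)\le N}s_\lambda(\mathbf t/\hbar)\,s_\lambda(\bar{\mathbf t}/\hbar)\prod_{i=1}^N\frac{\|z^{\lambda_i+N-i}\|^2}{\|z^{N-i}\|^2}.
\]
Only finitely many $\lambda$ contribute to each power of $s$. By \eqref{norms} the product equals $e^{t_0|\lambda|+\hbar\,\mathrm{ct}(\lambda)}+O(\hbar^\infty)$. Comparing \eqref{okounkov} with \eqref{expansion} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Consider the family \eqref{level} for $-1\le s\le1$, choosing $c(s)$ so that $t_0$ is a large constant. These contours lie in $X>0$, and $\Gamma_1$ is a translate of $\Gamma$. The function $e^{-kZ}Z'$ has only Fourier modes of index at most $-k$. So only the terms $\bar u_ls^lw^l$ of $2X$ with $l\ge k$ contribute to $t_k$ in \eqref{moments}, and $t_k(s)=O(s^k)$.

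Let $j$ be odd. By \eqref{dtau} and Section \ref{varT}, the function $\F_j(\Gamma_s)$ is real-analytic for $|s|<1$ and continuous at $s=1$. Its Taylor series at $s=0$ vanishes by Lemma \ref{lem3}. Hence $\F_j(\Gamma)=0$, and \eqref{expansion} is the statement of the theorem.
\end{proof}

\subsection{The domain of convergence}\label{conv}

We now prove Theorem \ref{th2}. Put $q=e^{t_0/2}$ and $V_Z=z\p_zV$, and write
\[
Z=W+\frac{t_0}2+a,\qquad a=\sum_{k\ge0}a_kw^{-k},\quad a_0\in\mathbb R .
\]
Let $\N$ be the real space of series that have no positive powers of $w$ and have an imaginary constant term. The real-valued functions on the circle form a complement to $\N$. By \eqref{Omega} and Cauchy's theorem, a contour has moments $t_0,t_1,\dots$ if and only if
\begin{equation}\label{string}
a+\bar a-V_Z(qwe^a)\in\N\qquad\text{on }|w|=1,
\end{equation}
with $V$ continued to $\mathsf D$. In components this reads
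\begin{equation}\label{system}
2a_0=\re\,[w^0]V_Z(qwe^a),\qquad \bar a_k=[w^k]V_Z(qwe^a)\quad(k\ge1).
\end{equation}
This is a form of the string equations of \cite{Z,Takasaki}.

\paragraph{The solution for small $q$.}
The implicit function theorem in $\W_0$ at $q=0$, $a=0$ gives a unique small solution $a(q)$, analytic in $q$. Let $a^+$ be the solution with moments $|t_k|$. Iterating \eqref{system} shows three things: $a_k=O(q^k)$; the Taylor coefficients of $a_k^+$ are nonnegative; and they dominate the absolute values of those of $a_k$. By the first property and Schwarz's lemma, $a(q)$ is analytic near $q=0$ with values in every $\W_r$. This defines $\Gamma(t_0)$ for large negative $t_0$. It solves \eqref{LG}, and \eqref{moments} gives
\begin{equation}\label{area}
2a_0=\sum_{k\ge1}k|a_k|^2 .
\end{equation}

The translate $Z=W+\frac12+a(q)$ has $t_0=1$ and moments $t_k(qe^{-1/2})^k$. Lemma \ref{lem3} with $s=q$ shows that the Taylor series of $\F_{2g}$ in $q$ is \eqref{FH}, with $e^{t_0}=q^2$. For $g\ge1$ the function $\F_{2g}$ is analytic in $q$ by Section \ref{varT}. For $g=0$ it is analytic because \eqref{F0tt} reads
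\begin{equation}\label{a0}
\bigl(\tfrac12q\p_q\bigr)^2\F_0=2a_0 .
\end{equation}
So the identities in (a) hold for small $q$.

\paragraph{Smooth continuations are analytic.}
Suppose the solution continues smoothly on some time interval. The domains $\mathsf D$ strictly increase and the moments are conserved. Hence at each time $V$ is holomorphic in a neighbourhood of $\overline{\mathsf D}$, and the left side of \eqref{string} is an analytic function of $(q,a)$ with values in $\W_r$. We claim that its derivative in $a$ is invertible modulo $\N$.

Differentiating \eqref{string} in $\theta$ shows that $1-\p_Z^2V-\overline{Z'}/Z'$ contains only negative powers of $w$. So, modulo $\N$, the derivative sends $\delta a$ to
\[
\overline{\delta a}+\frac{\overline{Z'}}{Z'}\,\delta a=\overline{Z'}\,\nu,\qquad \nu=2\re\frac{\delta a}{Z'} .
\]
The map $\delta a\mapsto\nu$ is a bijection onto the real-valued functions. Multiplication by $Z'$ is invertible and maps $\N$ onto itself. It turns $\overline{Z'}\nu$ into the real function $|Z'|^2\nu$. This proves the claim. By the implicit function theorem $a$ is analytic in $q$, with values in every $\W_r$. Therefore so is each $\F_{2g}$.

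\paragraph{The radii of convergence.}
Take the moments $|t_k|$. Let $q_g$ be the radius of convergence of $F_g^H$ in $q$, and put $q_c=e^{t_c/2}$. We show that
\begin{equation}\label{chain}
q_c\le q_g\le q_0\le q_c .
\end{equation}

By Pringsheim's theorem \cite[Theorem IV.6]{FS}, a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. We have just continued $F_g^H$ analytically along $[0,q_c)$. This gives the first inequality.

Inserting a pair of equal transpositions into a factorization shows that $H_{d,l+2}\ge\binom d2H_{d,l}$. In genus $g$ we have $l+2\le2d+2g$. Hence
\begin{equation}\label{monotone}
\frac{H_{d,l+2}(\mu,\bar\mu)}{(l+2)!}\ge c_g\,\frac{H_{d,l}(\mu,\bar\mu)}{l!}\qquad(d\ge2),
\end{equation}
with $c_g>0$ depending only on $g$. This gives the second inequality.

For the third, let $q<q'<q_0$. By \eqref{a0} the series $a_0^+$ converges at $q'$. Since \eqref{area} is an identity of series with nonnegative coefficients, $a_k^+(q')\le(2a_0^+(q'))^{1/2}$ for all $k\ge1$. As $a_k^+=O(q^k)$, it follows that $a_k^+(q)\le C(q/q')^k$. Thus $a^+$ is analytic on $[0,q_0)$ with values in every $\W_r$, and \eqref{LG} persists there by analytic continuation. At $W=0$ that equation reads
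\[
\Bigl(1+2\sum_{k\ge0}\dot a_k^+\Bigr)\Bigl(1-\sum_{k\ge1}ka_k^+\Bigr)=1 .
\]
The first factor is positive, so
\begin{equation}\label{univalent}
\sum_{k\ge1}ka_k^+(q)<1\qquad\text{for }q<q_0 .
\end{equation}
Hence $\re Z'>0$ for $x\ge0$. The map $Z(W)$ is therefore univalent, and its boundary curve is an analytic graph. So the growth continues up to $q_0$, which proves \eqref{chain}. Since $a_k^+\ge k|t_k|q^k$, inequality \eqref{univalent} also shows that $t_c$ is finite.

Absolute convergence of \eqref{FH} means convergence with the moments $|t_k|$. So \eqref{chain} proves (b) and the convergence statement in (a). For complex moments, $a(q)$ is dominated by $a^+(q)$. It therefore converges for $q<q_c$ and satisfies $\sum k|a_k|<1$. Equation \eqref{LG} and the identities in (a) extend to all $q<q_c$ by analyticity. This completes the proof of (a).

\paragraph{The critical time.}
Let $V$ be entire. By \eqref{univalent}, \eqref{area} and monotonicity, $a^+(q)$ converges in $\W_1$ as $q\uparrow q_c$. The limit solves \eqref{string}, and by \eqref{a0} the series $F_0^H$ converges at $q_c$.

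Suppose that $\sum ka_k^+(q_c)<1$. Then $Z'$ is invertible in $\W_0$, and the implicit function argument above continues $a_0^+$ analytically through $q_c$. This contradicts Pringsheim's theorem. Hence $Z'(0)=0$ at time $t_c$.

The function $V_Z(qwe^{a^+})$ is holomorphic for $1<|w|<\infty$, so by \eqref{system} the limit $a^+$ is entire in $1/w$. Since $Z''(0)=\sum k^2a_k^+>0$, the zero of $Z'$ is simple and the contour has a cusp. The integral in \eqref{F1} then diverges, and Fatou's lemma gives $F_1^H\to\infty$ as $q\uparrow q_c$. By \eqref{monotone}, all the series with $g\ge1$ diverge at $q_c$. This proves (c) and completes the proof of Theorem \ref{th2}. \qed

\subsection{Examples: the trochoid and a single harmonic}

Let $t_1$ be the only nonzero moment $t_k$ with $k\ge1$. Then \eqref{system} gives the trochoid of \cite{Z}. With $\lambda=|a_1|$ and $y=|t_1|^2e^{t_0}$ we have $2a_0=\lambda^2$ and $\lambda^2=ye^{\lambda^2}$. The cusp appears at $\lambda=1$, so $y=1/e$ is the radius of convergence in every genus. Formula \eqref{F1} yields
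\[
F_1^H=-\frac1{24}\bigl(\log(1-\lambda^2)+\lambda^2\bigr)=\frac{y^2}{48}+\frac{y^3}{18}+\cdots ,
\]
in agreement with the known values $H_{2,4}(1^2,1^2)=\frac12$ and $H_{3,6}(1^3,1^3)=40$.

To illustrate \eqref{Fg}, take $t_0=0$ and a single small moment $t_k$. For the flat contour $T=e^{\hbar\n^2/2}$. For $n<0<m$ with $m-n=k$, put $\beta=k(m+n)/2$. To first order in $t_k$, formulas \eqref{AB} and \eqref{dT} give
\[
\K_{nm}=\frac{\bar t_k}\hbar\bigl(e^{\hbar\beta}-1-\hbar\beta\bigr),\qquad
B_{mn}=\frac{t_k}\hbar\Bigl(\frac{\hbar\beta}2-1\Bigr).
\]
To second order, \eqref{Fg} therefore gives
\[
F_g=|t_k|^2\sum_\beta\frac{\beta^{2g}}{(2g)!}=|t_k|^2\,[\hbar^{2g}]\,\frac{\sinh(\hbar k^2/2)}{\sinh(\hbar k/2)} .
\]
This is $k^2|t_k|^2H_{k,2g}((k),(k))/(2g)!$, as one sees from the hook diagrams in \eqref{okounkov}.

\section{Conclusion}

The relation between conformal maps and ramified coverings found in \cite{Z} holds in every genus. The generating functions for double Hurwitz numbers are Taylor series of explicit functionals of the conformal map. These functionals are defined for all smooth contours, including those with overhangs, and they form the complete expansion of the tau-function. The series themselves converge absolutely up to the breakdown time of the growth with moments $|t_k|$, and not beyond it.

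Two questions are left open. For $g\ge2$ we have shown that $F_g$ diverges at the cusp, but we have not found the rate, which one expects to be governed by the first Painlev\'e equation. We have also not estimated the growth of $F_g$ with $g$, which would be needed to recover $\tau_N$ from the Hurwitz numbers by resummation.

\begin{thebibliography}{99}

\bibitem{Richardson} S. Richardson, \emph{Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel}, J. Fluid Mech. 56 (1972) 609--618.

\bibitem{MWZ} M. Mineev-Weinstein, P. Wiegmann and A. Zabrodin, \emph{Integrable structure of interface dynamics}, Phys. Rev. Lett. 84 (2000) 5106--5109.

\bibitem{Z} A. Zabrodin, \emph{Laplacian growth in a channel and Hurwitz numbers}, arXiv:1212.6729.

\bibitem{Ok} A. Okounkov, \emph{Toda equations for Hurwitz numbers}, Math. Res. Lett. 7 (2000) 447--453.

\bibitem{Takasaki} K. Takasaki, \emph{Generalized string equations for double Hurwitz numbers}, arXiv:1012.5554.

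\bibitem{NZ} S. Natanzon and A. Zabrodin, \emph{Symmetric solutions to dispersionless 2D Toda hierarchy, Hurwitz numbers and conformal dynamics}, arXiv:1302.7288.

\bibitem{Al} A. Alexandrov, \emph{Matrix models for random partitions}, Nucl. Phys. B 851 (2011) 620--650.

\bibitem{OS} A. Orlov and T. Shiota, \emph{Schur function expansion for normal matrix model and associated discrete matrix models}, Phys. Lett. A 343 (2005) 384--396.

\bibitem{BCCG} V. Bonzom, G. Chapuy, S. Charbonnier and E. Garcia-Failde, \emph{Topological recursion for Orlov--Scherbin tau functions, and constellations with internal faces}, arXiv:2206.14768.

\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Symplectic duality for topological recursion}, arXiv:2206.14792.

\bibitem{WZ} A. Zabrodin and P. Wiegmann, \emph{Large-$N$ expansion for the 2D Dyson gas}, J. Phys. A 39 (2006) 8933--8963.

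\bibitem{BHWY} S.-S. Byun, H. Hedenmalm, A. Wennman and E. Yoo, \emph{Free energy expansion for determinantal Coulomb gases with general external potentials}, arXiv:2612.34400.

\bibitem{HW} H. Hedenmalm and A. Wennman, \emph{Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. 227 (2021) 309--406.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965) 89--152.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
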